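\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\cal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Fano direct products:}
\centerline{\large\bf the sharp bound for the number of factors}
\vspace{0.8cm}

\begin{quote}\small
\centerline{\bf Abstract}
Let $M\geq 6$. We show that every direct product of at most $M-2$ smooth hypersurfaces of degree $M$ in $\PP^M$ is birationally superrigid, whereas the product of $M-1$ Fermat hypersurfaces is not even birationally rigid. The second fact disproves a conjecture of Pukhlikov. The first one follows from an extension of his theorem on Fano direct products to factors with global log canonical threshold less than one. The proof uses slopes of vector bundles on curves, the Nadel vanishing theorem and differentiation of divisors along the base.
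\end{quote}

\section*{Introduction}

\subsection{Fano direct products}

The ground field is $\CC$. Let $F$ be a {\it primitive Fano variety}: it is smooth of dimension at least 3, and its Picard group is generated by the ample class $H=-K_F$. We write $R_n=H^0(F,nH)$ and define the degree of a divisor $G$ by $G\sim(\deg G)H$.

We follow the terminology of [17]. For a movable linear system $\Sigma$ on a smooth projective rationally connected variety $V$, the number $c(\Sigma)$ is the supremum of those $\varepsilon$ for which $\Sigma+\varepsilon K_V$ is pseudoeffective. The infimum of these numbers for the strict transforms of $\Sigma$ on all smooth models $\widetilde V\to V$ is denoted by $c_{\rm virt}(\Sigma)$. One calls $V$ {\it birationally superrigid} if always $c_{\rm virt}(\Sigma)=c(\Sigma)$, and {\it birationally rigid} if for each $\Sigma$ this equality can be achieved by applying a birational self-map.

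The following two conditions on $F$ appear in [17].

\smallskip
$(L)$ The pair $(F,\frac1nD)$ is log canonical for all $n\geq1$ and $D\in|nH|$.

$(M)$ The inequality $\nu_E(\Sigma)\leq na(E)$ holds for every movable system $\Sigma\subset|nH|$ and every prime divisor $E$ over $F$, where $a(E)$ is the discrepancy.
\smallskip

Pukhlikov proved that a product of primitive Fano varieties satisfying $(L)$ and $(M)$ is birationally superrigid. He verified $(L)$ for {\it general} hypersurfaces of degree $M\geq6$ in $\PP^M$ and {\it general} double spaces of index 1. He also conjectured that every product of birationally (super)rigid primitive Fano varieties is birationally (super)rigid [17, Conjecture 1].

Special smooth hypersurfaces violate $(L)$. In this paper we measure the violation by a number $p$ and show that a product stays superrigid as long as these numbers add up to at most 1.

\subsection{The condition $(L_p)$}

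Let $S$ be a smooth variety and $T\subset S$ a prime divisor, with local ring $\OO$ and local equation $t$. An element $f\in R_n\otimes\OO$ is {\it primitive} if it is not divisible by $t$. Given a prime divisor $G\subset F$, take a basis $g_\alpha$ of $R_n$ adapted to the filtration by $\ord_G$ and write $f=\sum a_\alpha g_\alpha$. The Newton polygon of $f$ at the generic point of $G\times T$ is
$$
\Pi_G(f)=\mathop{\rm conv}\{(\ord_Gg_\alpha,\ord_Ta_\alpha)\}+\RR^2_+.
$$
Denote by $|\Pi|$ the area of $\RR^2_+\setminus\Pi$. For a primitive $f$ put
$$
I(f)=\frac{2}{n^2}\sum_G\deg G\cdot|\Pi_G(f)|\in[0,\infty].
$$
Only finitely many $G$ contribute to this sum.

A {\it test} for $F$ is a collection $(S,T,f,E)$, where $f\in R_n\otimes\OO$ is primitive, $n\geq1$, and $E$ is a prime divisor over $F\times S$ with $\nu_E|_{\CC(S)}=\ord_T$. Its {\it excess} is
$$
e=\frac1n\nu_E(f)-a(E).
$$

{\bf Definition 1.} The variety $F$ satisfies the condition $(L_p)$, $p>0$, if
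$$
I(f)\geq 1+\frac ep
$$
for every test with $e>0$. It satisfies $(L_0)$ if there are no such tests.

By inversion of adjunction, $(L)$ implies $(L_0)$, and hence every $(L_p)$.

\subsection{The main results}

{\bf Theorem 1.} {\it Let $F_1,\dots,F_K$ be primitive Fano varieties such that $F_i$ satisfies $(M)$ and $(L_{p_i})$, where $0\leq p_i\leq\frac12$. If
$$
p_1+\dots+p_K\leq1,
$$
then $V=F_1\times\dots\times F_K$ is birationally superrigid.}

\smallskip
The main theorem of [17] is the case $p_1=\dots=p_K=0$.

\smallskip
{\bf Theorem 2.} {\it Let $F$ be a smooth hypersurface of degree $m+1$ in $\PP^{m+1}$, or a double cover of $\PP^m$ branched over a smooth hypersurface of degree $2m$. If $m\geq5$, then $F$ satisfies $(L_p)$ with $p=\frac1{m-1}$.}

\smallskip
All these varieties satisfy $(M)$, see [7,10,13]. This gives the following.

\smallskip
{\bf Corollary 1.} {\it Let $V$ be a product of varieties as in Theorem 2, of dimensions $m_i\geq5$ with
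$$
\sum_i\frac1{m_i-1}\leq1,
$$
and of any number of primitive Fano varieties satisfying $(L)$ and $(M)$. Then $V$ is birationally superrigid. Up to birational equivalence of the base, the only rational fibrations of $V$ with rationally connected fibres are the projections onto partial products. Moreover, $\mathop{\rm Bir}V=\mathop{\rm Aut}V$, and $V$ is not rational.}

\smallskip
The last two sentences are deduced in [17, Sec. 1.4--1.5] from the superrigidity of all partial products, and Theorem 1 supplies it. In the opposite direction we prove

\smallskip
{\bf Theorem 3.} {\it {\rm (i)} All powers $F^K$, $K\geq1$, of a primitive Fano variety $F$ are birationally superrigid if and only if $F$ satisfies $(L)$ and $(M)$.

{\rm (ii)} Let $F_i\subset\PP^{m_i+1}$ be the Fermat hypersurface of degree $m_i+1\geq4$. If $\sum 1/m_i\geq1$, then $\prod F_i$ is not birationally rigid. It carries a rational fibration with rationally connected fibres which is not a projection.}

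\smallskip
So both versions of [17, Conjecture 1] are false. For hypersurfaces of the same dimension the two bounds meet.

\smallskip
{\bf Corollary 2.} {\it Let $M\geq6$. All products of $K$ smooth hypersurfaces of degree $M$ in $\PP^M$ are birationally superrigid if and only if $K\leq M-2$.}

\subsection{The scheme of the proof and the structure of the paper}

Theorem 1 is proved in Sec. 1. We bound a valuation of $\CC(V)$, one factor at a time, by a valuation-like function that is diagonal in a basis defined over $\CC$. If $V$ is not superrigid, there is a curve on which an adjoint class is negative. The diagonal bounds define vector bundles on this curve, and a comparison of their slopes gives a contradiction.

Theorem 2 is proved in Sec. 2. We first show that two divisors with positive excess along the same $E$ have a large intersection inside the special fibre. Starting with one divisor, we then produce the second by differentiating along the base. Section 3 contains the constructions needed for Theorem 3.

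\subsection{Remarks}

(i) For hypersurfaces the constant in Theorem 2 is optimal. On the Fermat hypersurface there is a linear form $g$ vanishing to order $m+1$ at a point $o$ (Sec. 3). Let $\ell$ be another linear form vanishing at $o$. For $f=g+t^m\ell$ and the blow up of $(o,0)\in F\times{\mathbb A}^1$ we get $e=1$ and $I(f)=m$.

(ii) Three questions are not settled here. The first is whether Corollary 2 holds for $M=4,5$, where only the ``only if'' part is proved. The second concerns hypersurfaces of different dimensions with $\sum1/m_i<1<\sum1/(m_i-1)$. The third is the optimal bound for double spaces.

\subsection{Historical remarks}

The closest earlier work is [17] and its extension by Cheltsov [3] to singular and birationally rigid factors. Both require the global log canonical threshold of each factor to be at least 1. For an arbitrary smooth hypersurface of index 1 and dimension $m$ the best lower bound for this threshold is $m/(m+1)$, see [2,18].

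Several ideas used below come from other papers. The splitting of an intersection into horizontal and vertical parts is due to Pukhlikov [14]. The projection of a cycle of codimension two onto a divisor is taken from [16] and from de Fernex, Ein and Musta\c t\u a [8]. Bounding the colength of a multiplier ideal by Nadel vanishing, and then counting monomials, is the method of Zhuang [18]; for counting by central symmetry see Koll\'ar [10]. Differentiation of a family of divisors along the parameter space is familiar from Ein, K\"uchle and Lazarsfeld [4]. Lemma 2 is in the spirit of Dyson's lemma [5] and of the use of slopes of tensor products in [6].

For multiplier ideals, Nadel vanishing, thresholds of monomial ideals and vector bundles on curves we refer to [11].

\section{Birationally superrigid products}

This section contains the proof of Theorem 1.

For a divisorial valuation $v=q\nu_E$ over a smooth variety $X$ put $A_X(v)=q(a(E)+1)$. For the trivial valuation put $A_X(v)=0$. Recall that the restriction of a divisorial valuation to a subfield containing $\CC$ is divisorial or trivial. The value of $v$ on a section of a line bundle is computed in a trivialization at the centre of $v$.

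\subsection{Weighted bases}

Assume that $|nH|$ is non-empty and has no fixed components. A {\it weighted basis} of $R_n$ is a basis $f_\alpha$ together with integers $\lambda_\alpha\geq0$, at least one of which is zero. We write $f_0$ for a basis element of weight zero, and put
$$
\Pi_G=\mathop{\rm conv}\{(\ord_Gf_\alpha,\lambda_\alpha)\}+\RR^2_+,\qquad
U=\frac2{n^2}\sum_G\deg G\cdot|\Pi_G|.
$$

{\bf Lemma 1.} {\it Let $F$ satisfy $(L_p)$. Let $S$ be a smooth projective variety and $v$ a divisorial or trivial valuation of $\CC(F\times S)$ with values in $\ZZ$. Put $A=A_{F\times S}(v)-A_S(v|_{\CC(S)})$. Then there are a weighted basis of $R_n$ and a number $e\in\frac1n\ZZ$, $e\geq0$, such that
\begin{equation}\label{diag}
v\Big(\sum a_\alpha f_\alpha\Big)\leq n(A+e)+\min_\alpha\,(v(a_\alpha)-\lambda_\alpha)
\end{equation}
for all $a_\alpha\in\CC(S)$. If $e>0$, then $pU\geq e+p$.}

{\bf Proof.} Adjoin a variable $\tau$ to $\CC(S)$ and extend $v$ by the rule $v(\sum c_j\tau^j)=\min(v(c_j)+j)$. Both terms in the definition of $A$ increase by 1. Now $v$ restricts to $\ord_T$, where $T$ is a prime divisor on a smooth model $S'$ of $\CC(S)(\tau)$. Thus $v=\nu_E$ for a divisor $E$ over $F\times S'$ with $a(E)=A$.

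There is $c>0$ such that $(F,cD)$ is log canonical for all $D\in|nH|$. By inversion of adjunction, $cv(f)\leq A$ for all primitive $f\in R_n\otimes\OO$. Write the maximum of $v(f)$ over such $f$ as $n(A+e)$. If $e\leq0$, replace $e$ by 0 and take any basis with zero weights.

Assume that $e>0$. The $\OO$-module
$$
\Lambda=\{f\in R_n\otimes\CC(S')\mid v(f)\geq n(A+e)\}
$$
lies in $R_n\otimes\OO$, has full rank and contains a primitive element. Let $h_\beta$ be its generators. Adjoin new variables $u_\beta$ of value 0 in the same way as above, and put $h=\sum u_\beta h_\beta$. This gives a test of excess $e$, so $p>0$ and $I(h)\geq1+e/p$.

For $\varphi\in R_n^*$ put
$$
\lambda(\varphi)=\ord_T\varphi(h)=\min_{f\in\Lambda}\ord_T\varphi(f).
$$
The subspaces $\{\lambda\geq j\}$ form a filtration of $R_n^*$. Take a basis $\varphi_\alpha$ adapted to it, let $f_\alpha$ be the dual basis, and put $\lambda_\alpha=\lambda(\varphi_\alpha)$. For $f=\sum a_\alpha f_\alpha\neq0$ we have $\tau^{n(A+e)-v(f)}f\in\Lambda$. Applying $\varphi_\alpha$, we get (\ref{diag}).

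It remains to show that $U\geq I(h)$. Fix $G$ and $\alpha$, and put $j=\ord_Gf_\alpha$. Choose $\varphi$ with $\varphi(f_\alpha)=1$ that vanishes on all sections of order greater than $j$ along $G$. The coefficient of $\varphi_\alpha$ in $\varphi$ is non-zero, so $\lambda(\varphi)\leq\lambda_\alpha$. Therefore, when $h$ is expanded in a basis adapted to $\ord_G$, some basis element of order at most $j$ has a coefficient of order at most $\lambda_\alpha$. Hence $\Pi_G\subset\Pi_G(h)$. Q.E.D.

\subsection{Vector bundles on a curve}

Let $F_i$ and $p_i$ be as in Theorem 1, and put $R^{(i)}=H^0(F_i,n_iH_i)$. Let $C$ be a smooth projective curve. Suppose that for each $i\leq r$ and each point $x$ of a finite subset of $C$ we are given a weighted basis of $R^{(i)}$, with invariant $U_{i,x}$. Let
$$
{\cal E}_i\subset R^{(i)}\otimes\OO_C
$$
be the subsheaf generated at each such $x$ by the sections $t^{\lambda_\alpha}f_\alpha$, where $t$ is a local parameter, and equal to $R^{(i)}\otimes\OO_C$ elsewhere.

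\smallskip
{\bf Lemma 2.} {\it Let ${\cal M}$ be a line bundle on $C$. Suppose that a space ${\cal S}$ of sections of ${\cal E}_1\otimes\dots\otimes{\cal E}_r\otimes{\cal M}$ defines a non-empty linear system without fixed components on the generic fibre of $F_1\times\dots\times F_r\times C\to C$. Then}
$$
\deg{\cal M}\geq\sum_{i\leq r}p_in_iU_i,\qquad\mbox{\it where }\ U_i=\sum_xU_{i,x}.
$$

{\bf Proof.} Put $\mu_i=\mu_{\max}({\cal E}_i)\leq0$. In characteristic zero the extreme slopes are additive under tensor products. Since ${\cal S}\neq0$, we get
\begin{equation}\label{s0}
\deg{\cal M}\geq-\sum_i\mu_i.
\end{equation}
Fix $j$, and let ${\cal W}\subset{\cal E}_j$ be the image of ${\cal S}\otimes{\cal M}^{-1}\otimes\bigotimes_{i\neq j}{\cal E}_i^*$. Then
$$
\mu_{\min}({\cal W})\geq-\deg{\cal M}-\sum_{i\neq j}\mu_i,
$$
and the generic fibre of ${\cal W}$ is a linear system on $F_j$ without fixed components. We claim that
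\begin{equation}\label{bez}
\mu_j+\mu_{\min}({\cal W})\leq-n_jU_j.
\end{equation}
Granting this, we obtain
\begin{equation}\label{sj}
\deg{\cal M}\geq-\sum_i\mu_i+2\mu_j+n_jU_j.
\end{equation}
Add the inequalities (\ref{sj}) with weights $p_j$ and (\ref{s0}) with weight $1-\sum p_j$. The result is
$$
\deg{\cal M}\geq\sum_i\big(p_in_iU_i-(1-2p_i)\mu_i\big),
$$
which implies the lemma because $p_i\leq\frac12$.

To prove (\ref{bez}), write $F=F_j$ and $n=n_j$. Let ${\cal A}\subset{\cal E}_j$ be the maximal destabilizing subbundle. For large $k$ choose line bundles ${\cal P}_1,{\cal P}_2$ with
$$
\deg{\cal P}_1=-k\mu_j+O(1),\qquad\deg{\cal P}_2=-k\mu_{\min}({\cal W})+O(1)
$$
such that $\Sym^k{\cal A}\otimes{\cal P}_1$ and $\Sym^k{\cal W}\otimes{\cal P}_2$ are globally generated. Under the multiplication map $\Sym^kR_n\to R_{kn}$, general sections of these bundles give non-zero elements $\psi_i\in R_{kn}\otimes H^0({\cal P}_i)$. They have no common component on the generic fibre of $F\times C\to C$.

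Let $\Gamma\subset F$ be a general complete intersection curve and $\Res$ its Chow form in the embedding by $|knH|$. This is a form on $R_{kn}\times R_{kn}$ of degree $\delta=kn(H\cdot\Gamma)$ in each argument. Thus $\Res(\psi_1,\psi_2)$ is a non-zero section of $({\cal P}_1\otimes{\cal P}_2)^{\delta}$.

Near a marked point $x$ trivialize ${\cal P}_i$ and replace $\psi_i$ by $\psi_i+cf_0^k$ with $c\in\CC$ general. This does not increase the order of $\Res$ at $x$. The new sections do not vanish on $\Gamma\times\{x\}$, so that order is now their intersection number on $\Gamma\times C$ over $x$. Let $G$ be a component of $\{f_0=0\}$. At each of the $\deg G\cdot(H\cdot\Gamma)$ points of $(G\cap\Gamma)\times\{x\}$ both sections belong to the monomial ideal with polygon $k\Pi_G$. This ideal has multiplicity $2k^2|\Pi_G|$. Hence
$$
\ord_x\Res(\psi_1,\psi_2)\geq k^2n^2(H\cdot\Gamma)\,U_{j,x}.
$$
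Summing over $x$, we get $\deg{\cal P}_1+\deg{\cal P}_2\geq knU_j$. Letting $k\to\infty$ gives (\ref{bez}). Q.E.D.

\subsection{Valuations of the product}

Let $\Sigma\subset|n_1H_1+\dots+n_KH_K|$ be a movable system on $V$, and ${\cal S}$ the corresponding space of sections. Order the factors so that $n_1\leq\dots\leq n_K$. Then $c(\Sigma)=n_1$, and we may assume that $n_1\geq1$. Put $S_r=F_{r+1}\times\dots\times F_K$, so that $S_0=V$ and $S_K$ is a point.

Let $E$ be a prime divisor over $V$, and $v_r$ the restriction of $\nu_E$ to $\CC(S_r)$. Let $l=l(E)$ be the smallest index for which $v_l$ is trivial. Put
$$
A_i=A_{S_{i-1}}(v_{i-1})-A_{S_i}(v_i).
$$
Lemma 1, applied to $v_{i-1}$ on $F_i\times S_i$, gives a weighted basis of $R^{(i)}$ and numbers $e_i,U_i$. Expand $s\in{\cal S}$ in the first $r$ of these bases:
$$
s=\sum_\alpha f_{\alpha_1}\otimes\dots\otimes f_{\alpha_r}\otimes s_\alpha,
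$$
where the $s_\alpha$ are sections on $S_r$. Using (\ref{diag}) $r$ times, we find for every $s$ and $\alpha$ that
\begin{equation}\label{iter}
\nu_E(\Sigma)\leq\sum_{i\leq r}n_i(A_i+e_i)+v_r(s_\alpha)-\sum_{i\leq r}\lambda_{\alpha_i}.
\end{equation}

For $i<l$ put $\theta_i=p_i$ if $e_i>0$ and $\theta_i=0$ if $e_i=0$. Put $\theta_l=1-\sum_{i<l}\theta_i$, and $\theta_i=0$ for $i>l$. Finally, let $a_i(E)=A_i-\theta_i$. Then
\begin{equation}\label{split}
\sum_ia_i(E)=a(E),\qquad a_i(E)=0\ \mbox{ for }i>l.
\end{equation}

{\bf Lemma 3.} {\it For $r\geq l(E)$ we have $\nu_E(\Sigma)\leq\sum_{i\leq r}n_ia_i(E)$.}

{\bf Proof.} We may take $r=l$. Put $\sigma=\sum_{i\leq l}n_i(A_i+e_i)$ and $J=\{j\leq l\mid e_j>0\}$.

Let $j\in J$. For a prime divisor $G\subset F_j$ let $\lambda_G$ be the least weight of a basis element that does not vanish on $G$. Then $2|\Pi_G|\leq\lambda_G\ord_Gf_0$. Since $\sum_G\deg G\cdot\ord_Gf_0=n_j$, some $G$ satisfies $\lambda_G\geq n_jU_j$. As $\Sigma$ is movable, there are $s$ and $\alpha$ such that $s_\alpha\neq0$ and $f_{\alpha_j}$ does not vanish on $G$. The valuation $v_l$ is trivial, so (\ref{iter}) gives
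\begin{equation}\label{hj}
\nu_E(\Sigma)\leq\sigma-n_jU_j.
\end{equation}

Next, $v_{l-1}=q\nu_{E'}$, where $q\geq1$ and $E'$ is a divisor over $F_l\times S_l$ that dominates $S_l$. The coefficients $s_\alpha$ for $r=l-1$ span a movable system on $F_l\times S_l$. By the condition $(M)$ on a general fibre $F_l$, one of them has value at most $qn_la(E')\leq n_l(A_l-1)$. So (\ref{iter}) gives
\begin{equation}\label{hl}
\nu_E(\Sigma)\leq\sigma-n_l.
\end{equation}
Add the inequalities (\ref{hj}) with weights $p_j$, $j\in J$, and (\ref{hl}) with weight $1-\sum_Jp_j$. Since $p_jU_j\geq e_j+p_j$, the lemma follows. Q.E.D.

\subsection{End of the proof}

Suppose that $c_{\rm virt}(\Sigma)<n_1$. Then there is a smooth model $\widetilde V\to V$ on which the strict transform $\widetilde\Sigma$ is free and $K_{\widetilde V}+\frac1{n_1}\widetilde\Sigma$ is not pseudoeffective. The class $\frac1{n_1}\widetilde\Sigma$ is represented by a klt boundary. By [1, Corollary 1.3.3] there is a birational contraction of $\widetilde V$ to a Mori fibre space $X\to B$ such that $-(K_X+\frac1{n_1}\Sigma_X)$ is relatively ample. Here $\Sigma_X$ is the strict transform of $\Sigma$.

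Take $\dim X-1$ very ample classes on $X$, and add to $\dim B$ of them a large multiple of a very ample class from $B$. A general complete intersection curve $C$ of these classes satisfies
\begin{equation}\label{neg}
(\Sigma_X\cdot C)<n_1(-K_X\cdot C).
\end{equation}
The curve $C$ is smooth, passes through a general point, and lies in the open set where $X$ is smooth and the map to $V$ is regular. Let $E$ run through the prime divisors on $X$ that are exceptional over $V$. The curve meets them transversally at distinct points. Put $c_E=(E\cdot C)$ and $h_i=(H_i\cdot C)$. Then
$$
(\Sigma_X\cdot C)=\sum_in_ih_i-\sum_Ec_E\nu_E(\Sigma),
$$
and by (\ref{split})
$$
(-K_X\cdot C)=\sum_i\kappa_i,\qquad\mbox{where }\ \kappa_i=h_i-\sum_Ec_Ea_i(E).
$$
We claim that for $r=1,\dots,K$
\begin{equation}\label{part}
\sum_{i>r}n_ih_i\geq\sum_Ec_E\Big(\nu_E(\Sigma)-\sum_{i\leq r}n_ia_i(E)\Big).
\end{equation}
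By Lemma 3 the terms with $l(E)\leq r$ are non-positive. This settles the case $r=K$. For $r<K$ it allows us to keep only the divisors with $l(E)>r$.

Mark the points where $C$ meets these divisors, and attach to a point of $C\cap E$ the weighted bases constructed for $E$. Put
$$
b_E=\nu_E(\Sigma)-\sum_{i\leq r}n_i(A_i+e_i)\in\ZZ,\qquad
{\cal M}=\OO_C\Big(\sum_{i>r}n_iH_i-\sum_{l(E)>r}b_EE\Big),
$$
where $A_i$ and $e_i$ refer to $E$. By (\ref{iter}), the pull back of $s_\alpha$ to $C$ vanishes to order at least $b_E+\sum\lambda_{\alpha_i}$ at each point of $C\cap E$. Thus, through the map $C\to S_r$, the elements of ${\cal S}$ give sections of ${\cal E}_1\otimes\dots\otimes{\cal E}_r\otimes{\cal M}$. The restriction of $\Sigma$ to a general fibre of $V\to S_r$ has no fixed components, so Lemma 2 applies:
$$
\sum_{i>r}n_ih_i\geq\sum_{l(E)>r}c_E\Big(b_E+\sum_{i\leq r}n_ip_iU_i\Big).
$$
Here $U_i$ also refers to $E$. For $i\leq r<l(E)$ we have $p_iU_i\geq e_i+\theta_i$ by Lemma 1. This proves (\ref{part}).

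The inequality (\ref{part}) says that $(\Sigma_X\cdot C)\geq\sum_{i\leq r}n_i\kappa_i$. Multiply it by $\frac1{n_r}-\frac1{n_{r+1}}\geq0$, where $\frac1{n_{K+1}}=0$, and sum over $r$. We obtain
$$
\frac1{n_1}(\Sigma_X\cdot C)\geq\sum_i\kappa_i,
$$
contrary to (\ref{neg}). Theorem 1 is proved.

\section{Hypersurfaces and double spaces}

This section contains the proof of Theorem 2. Throughout, $F$ is as in that theorem. Log canonical pairs are allowed to have negative coefficients. We use the following known facts.

\smallskip
(a) An effective $\QQ$-divisor $D\sim_\QQ NH$ on $F$ has multiplicity at most $N$ outside a finite set. See [16, Proposition 5] for hypersurfaces, and [15, Proposition 4.3], [17, Sec. 2.2] for double spaces.

(b) If $F$ is a hypersurface, an effective $\QQ$-cycle numerically equivalent to $H^2$ has multiplicity at most 1 outside a closed set of dimension at most 1. See [16, Proposition 5].

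(c) Intersecting a cycle in a projective space with a general hyperplane preserves its multiplicity at every point of that hyperplane. See [8, Sec. 4].

\smallskip
A $\QQ$-divisor of multiplicity at most 1 is log canonical. So by (a) every effective $D\sim_\QQ H$ is log canonical outside a finite set.

\subsection{Two divisors on a trivial family}

Let $E$ be a divisor over $F\times S$ with $\nu_E|_{\CC(S)}=\ord_T$, and let $\OO_E$ be its valuation ring. Denote by $\omega(E)$ the least integer such that $t^{\omega(E)}\xi$ preserves $\OO_E$ for every vector field $\xi$ on $F$ that is regular at the centre of $E$ on $F$.

In Sec. 2.1--2.4 the base is a smooth affine curve $C$ with a point $0=\{t=0\}$. We shrink $C$ around 0 when necessary. Put $X=F\times C$ and $X_0=F\times\{0\}$. Let $\Delta_1,\Delta_2\sim_\QQ H$ be effective $\QQ$-divisors on $X$ that have no common components and do not contain $X_0$. Write
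$$
\Delta_1\cdot\Delta_2=Z^h+Z^v,
$$
where $Z^v$ is the part contained in $X_0$. As a divisor on $X_0$, we have $Z^v\sim_\QQ NH$ for some $N\geq0$. The cycle $Z_0=Z^h\cdot X_0$ is numerically equivalent to $H^2$.

\smallskip
{\bf Proposition 1.} {\it Suppose that $\nu_E(t)=1$ and $\nu_E(\Delta_i)\geq a(E)+e$ for $i=1,2$, where $e>0$. Then}
$$
N\geq\omega(E)+(m-1)e.
$$

We shall need the next three lemmas also for a general hyperplane section of $F$. So in Sec. 2.2--2.3 we let $X=Y\times C$, where $Y$ is $F$ or such a section, and keep the rest of the notation. Put $k=\dim Y$.

\subsection{Projection}

Fix a point $z\in X_0$ and local coordinates $y_1,\dots,y_k$ on $Y$ at $z$ with general linear parts. Let $\pi$ be the local projection of $X$ to $\CC^{k-1}\times C$ that forgets $y_k$. Let $v$ be a divisorial valuation with centre $z$, scaled so that $v(t)=1$. Put
$$
A=A_X(v)-1,\qquad B=A_{\CC^{k-1}\times C}(v')-1,
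$$
where $v'$ is the restriction of $v$.

The residue field of $v$ is transcendental over that of $v'$. Therefore, over the algebraic closure of $\CC(y_1,\dots,y_{k-1},t)$, an extension of $v$ is the valuation of a disc. That is, for some element $\beta$ of this field and all its elements $\zeta$,
\begin{equation}\label{disc}
v(y_k-\zeta)=\min\{W,v(\beta-\zeta)\}.
\end{equation}
The number $W$ is the order of $dy_k$ as a relative differential of $\pi$. The numbers $A$ and $B$ are the orders of $dy_1\wedge\dots\wedge dy_k\wedge\frac{dt}t$ and $dy_1\wedge\dots\wedge dy_{k-1}\wedge\frac{dt}t$ as logarithmic forms, and such orders do not change under finite extensions. Hence $W=A-B$. Dually, $A-B$ is the order of the pole of $\partial/\partial y_k$ along $v$. In particular, if $Y=F$, $v=\nu_E$ and the coordinates are general with respect to $E$, then
\begin{equation}\label{omega}
\omega(E)=A-B.
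\end{equation}

{\bf Lemma 4.} {\it Suppose that $\mult_z(\Delta_i|_{X_0})\leq1$ for $i=1,2$ and $\mult_zZ^v\leq N$.

{\rm (i)} For every $v$ as above, $v(\Delta_1)\leq A-B$.

{\rm (ii)} Let $0<c\leq1$. Suppose that the germ $(\CC^{k-1},c\,\pi_*Z_0)$ is log canonical, which is the case if $c\mult_zZ_0\leq1$. Then the pair
\begin{equation}\label{pair}
(X,\ \Delta_1+c\Delta_2+(1-cN)X_0)
\end{equation}
is log canonical at $z$.}

{\bf Proof.} Choose $n$ such that both $n\Delta_i$ are integral. In the henselian local ring at $z$, the divisor $n\Delta_i$ is given by a Weierstrass polynomial in $y_k$ of degree at most $n$. Let $n\gamma_i(u)$ be the number of its roots $\zeta$ with $v(\beta-\zeta)>u$. Then $0\leq\gamma_i\leq1$, and (\ref{disc}) gives
$$
v(\Delta_i)=\int_0^W\gamma_i(u)\,du.
$$
This proves (i).

Let $\rho$ be the resultant of the two polynomials. The ultrametric inequality gives $v(\rho)\geq n^2\int_0^W\gamma_1\gamma_2$. Since $(1-\gamma_1)(1-c\gamma_2)\geq0$, we conclude that
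$$
v(\Delta_1)+cv(\Delta_2)\leq W+\frac c{n^2}\,v(\rho).
$$
The divisor of $\rho$ is $n^2\pi_*(Z^h+Z^v)$. Hence $\rho=t^a\rho_0$, where $a=n^2\mult_zZ^v\leq n^2N$ and $\rho_0|_{t=0}$ defines $n^2\pi_*Z_0$. By inversion of adjunction, $cv(\rho_0)\leq n^2B$. Therefore
$$
v(\Delta_1)+cv(\Delta_2)\leq A+cN.
$$
A pair which is not log canonical at $z$ has a divisor of negative log discrepancy with centre exactly $z$. So (ii) follows. Q.E.D.

\subsection{Multiplier ideals}

For $v$ as above put ${\mathfrak a}_s=\{g\in\OO_{X,z}\mid v(g)\geq s\}$.

\smallskip
{\bf Lemma 5.} {\it Let $\Theta\sim_\QQ jH$ be an effective $\QQ$-divisor on $X$, where $j\geq1$ is an integer, and let $b\geq0$ be an integer. Suppose that $(X,\Theta+(1-b)X_0)$ is log canonical at all but finitely many points of $X_0$. Put $s=v(\Theta)-b-A$. Then the $\OO_{C,0}$-module $\OO_{X,z}/{\mathfrak a}_s$ is generated by $h=h^0(Y,K_Y+jH)$ elements.}

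{\bf Proof.} For small $\varepsilon>0$, the multiplier ideal ${\cal J}$ of $(1-\varepsilon)(\Theta+X_0)$ consists of those $g$ for which $(X,\Theta+X_0-\mathop{\rm div}g)$ is log canonical. By Nadel vanishing for the morphism $X\to C$,
$$
H^1(X,{\cal J}\otimes\OO_X(K_Y+jH))=0.
$$
So the sections of $(\OO_X/{\cal J})\otimes\OO_X(K_Y+jH)$ form a module with $h$ generators over $\OO(C)$.

Put ${\mathfrak b}=({\cal J}:t^b)$. Multiplication by $t^b$ embeds $\OO_X/{\mathfrak b}$ in $\OO_X/{\cal J}$. By assumption, after shrinking $C$ the support of $\OO_X/{\mathfrak b}$ is finite over $C$. Since ${\mathfrak b}_z\subset{\mathfrak a}_s$, the sections of $(\OO_X/{\mathfrak b})\otimes\OO_X(K_Y+jH)$ surject onto $\OO_{X,z}/{\mathfrak a}_s$. Over a discrete valuation ring, a subquotient of a module with $h$ generators again has $h$ generators. Q.E.D.

\smallskip
{\bf Lemma 6.} {\it Suppose that $\OO_{X,z}/{\mathfrak a}_s$ is generated by $h$ elements over $\OO_{C,0}$.

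{\rm (i)} If $2h<3^{k-1}$, then $s\leq B$.

{\rm (ii)} Let $k\geq5$ and $h\leq k+2$. If $v(y_i-\xi_i)\geq e>0$ for all $i$ and suitable $\xi_i\in\OO_{C,0}$, then $2s+(k-5)e\leq B$.}

{\bf Proof.} Intersect ${\mathfrak a}_s$ with the local ring of $\CC^{k-1}\times C$ and restrict the result to $t=0$. By the remark on subquotients, we get an ideal ${\mathfrak c}$ of colength at most $h$ at the origin of $\CC^{k-1}$. Let ${\mathfrak m}$ be the maximal ideal of the origin. By inversion of adjunction it suffices to show that $(\CC^{k-1},{\mathfrak c})$ is log canonical in case (i), and that $(\CC^{k-1},{\mathfrak c}^2{\mathfrak m}^{k-5})$ is log canonical in case (ii).

Degeneration to a monomial ideal preserves the colength and does not increase the log canonical threshold. If a monomial ideal has threshold less than $\alpha$, there is a linear function $u$ such that $\alpha u(a)>u({\bf 1})$ for all exponents $a$ of the ideal, where ${\bf 1}=(1,\dots,1)$.

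For $\alpha=1$, the vectors $a\in\{0,1,2\}^{k-1}$ and $2\cdot{\bf 1}-a$ cannot both be such exponents. So the colength is at least $3^{k-1}/2$. This proves (i).

For $\alpha=2$ and four variables, the same holds for $a\in\{0,1\}^4$ and ${\bf 1}-a$. So an ideal of colength at most 7 in four variables has threshold at least 2. Restriction to a general hyperplane through the origin lowers any colength greater than 1. Hence in case (ii) the restriction of ${\mathfrak c}$ to the intersection of $k-5$ general hyperplanes has colength at most 7. Inversion of adjunction now gives (ii). Q.E.D.

\subsection{Proof of Proposition 1}

By (a) and inversion of adjunction, the centre of $v=\nu_E$ is a point $x\in X_0$. By (\ref{omega}) we have to prove that
$$
N\geq A-B+(m-1)e.
$$
A base change $t=(t')^q$, followed by extending and rescaling $v$, multiplies $N$, $A$, $B$ and $e$ by $q$. So we may assume that $N$ is an even integer.

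\smallskip
{\bf Lemma 7.} {\it For $c=\frac12$ the pair {\rm (\ref{pair})} on $F\times C$ is log canonical at all but finitely many points of $X_0$.}

{\bf Proof.} If $F$ is a double space, then $(Z_0\cdot H^{m-2})=2$. So $Z_0$ has multiplicity at most 2 everywhere, and the claim follows from (a) and Lemma 4.

Let $F$ be a hypersurface, and suppose that the pair fails to be log canonical along a curve in $X_0$. Restrict everything to $Y\times C$, where $Y\subset\PP^m$ is a general hyperplane section of $F$. The restricted pair is not log canonical at some point $z\in Y\times\{0\}$. By (a), (b) and (c), the multiplicity assumptions in the first sentence of Lemma 4 now hold at all points of $Y$, and $Z_0$ has multiplicity at most 1 outside a finite set.

{\it Case $m\geq6$.} By Lemma 4 (ii) with $c=1$, Lemma 5 applies to $\Theta=\Delta_1+\Delta_2$ and $b=N$. Here $K_Y=0$, $k=m-1$ and $2h=(m+1)(m+2)<3^{m-2}$. Let $w$ be any divisorial valuation with centre $z$ and $w(t)=1$, and let $A_w,B_w$ be its invariants. Lemma 6 (i) and Lemma 4 (i) give
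$$
w(\Delta_1)+w(\Delta_2)-N\leq A_w+B_w,\qquad w(\Delta_1)\leq A_w-B_w.
$$
The half-sum of these inequalities says that the pair with $c=\frac12$ is log canonical at $z$. This is a contradiction.

{\it Case $m=5$.} Now $Z_0$ is a two-dimensional cycle of degree 6 in $\PP^5$. Let $Z'\subset\PP^3$ be its image under the projection from a general line. We may use this projection to define $y_1,y_2,y_3$ at $z$, and then $\pi_*Z_0\leq Z'$ locally.

A general plane section of $Z'$ is a general projection of a one-dimensional cycle in $\PP^4$ that has multiplicity at most 1 everywhere. A general projection of a reduced curve to the plane preserves the multiplicities at its singular points and creates only nodes elsewhere. Hence $Z'$ has multiplicity at most 2 along every curve, and $(\PP^3,\frac12Z')$ is log canonical outside a finite set.

The multiplier ideal ${\cal J}$ of $\frac{1-\varepsilon}2Z'$ therefore defines a finite scheme. By Nadel vanishing, $H^1({\cal J}(-1))=0$. Since $H^0(\OO_{\PP^3}(-1))=0$, this scheme is empty. So $(\PP^3,\frac12Z')$ is log canonical, and Lemma 4 (ii) gives a contradiction. Q.E.D.

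\smallskip
We return to $Y=F$ and the valuation $v$. First apply Lemma 5 with $\Theta=\Delta_1$ and $b=0$. Here $h=1$, so $\OO_{C,0}$ surjects onto $\OO_{X,x}/{\mathfrak a}_e$. Thus for every function $g$ regular at $x$ there is $\xi\in\OO_{C,0}$ with $v(g-\xi)\geq e$.

Choose a basis $\ell_0,\ell_1,\dots$ of $R_1$ with $\ell_0(x)\neq0$. We obtain sections $\ell_i-\xi_i\ell_0$, $i\geq1$, of value at least $e$, with finitely many common zeros on $X_0$. Let $P$ be a general divisor of the system that they span. By Lemma 7 and the Bertini theorem, Lemma 5 applies to
$$
\Theta=\Delta_1+\tfrac12\Delta_2+\tfrac12P\sim_\QQ2H,\qquad b=\tfrac12N.
$$
This time $h=h^0(F,H)\leq m+2$ and
$$
s\geq\tfrac32(A+e)+\tfrac12e-\tfrac12N-A=\tfrac12(A-N)+2e.
$$
Lemma 6 (ii) gives $A-N+4e+(m-5)e\leq B$. Proposition 1 is proved.

\subsection{Differentiation along the base}

Let $(S,T,f,E)$ be a test with $f\in R_n\otimes\OO$ and $I(f)<\infty$. Complete $t$ to a system of \'etale coordinates $t,t_2,\dots,t_d$ at the generic point of $T$. Consider the derivations
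\begin{equation}\label{der}
t\frac{\partial}{\partial t},\quad\frac\partial{\partial t_2},\ \dots,\ \frac\partial{\partial t_d},
\end{equation}
extended to $\CC(F\times S)$ so that they vanish on $\CC(F)$.

\smallskip
{\bf Lemma 8.} {\it Each derivation $\partial$ in {\rm (\ref{der})} satisfies $\nu_E(\partial g)\geq\nu_E(g)-r$ for all $g$, where $r=\omega(E)\geq0$. If the centre of $E$ on $F$ is a point, the same holds with $r=\omega(E)-1\geq0$.}

{\bf Proof.} Since $t$ is a uniformizer of $\OO_E$, this ring is essentially smooth over $\OO$. So $\partial|_\OO$ extends to a derivation $\widetilde\partial$ of $\OO_E$, and $\widetilde\partial$ preserves $t\OO_E$. Let $y_1,\dots,y_m$ be \'etale coordinates on $F$ at the centre of $E$. Then
$$
\partial=\widetilde\partial-\sum_i\widetilde\partial(y_i)\frac\partial{\partial y_i},
$$
which proves the first claim. If the centre is a point, choose the $y_i$ vanishing at it. Then $y_i\in t\OO_E$, so $\omega(E)\geq1$ and $\widetilde\partial(y_i)\in t\OO_E$. Q.E.D.

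\smallskip
With $r$ as in Lemma 8, let $f_2$ be a general $\CC$-linear combination of the following sections:
\begin{itemize}
\item the sections $t^{rj}\partial^jf$, where $0\leq j\leq n$ and $\partial$ runs through (\ref{der});
\item a section of $R_n$ prime to $f$, multiplied by a high power of $t$.
\end{itemize}
Then $f_2$ is primitive, has no common component with $f$, and satisfies $\nu_E(f_2)\geq\nu_E(f)$.

Let $P$ run through the components of $\{f=0\}$ on the generic fibre of $F\times T\to T$. Denote by $j_P$ their multiplicities, so that $\sum j_P\deg P=n$. Let $i_P$ be the intersection multiplicity of $f$ and $f_2$ along $P$.

\smallskip
{\bf Lemma 9.} {\it We have $\displaystyle\frac1{n^2}\sum_Pi_P\deg P\leq I(f)+r$.}

{\bf Proof.} Write the completed local ring of $F\times S$ at $P$ as $\Bbbk[[y,t]]$. The series $f$ has $j_P$ Puiseux roots $y=\zeta(t)$, counted with multiplicity, and
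$$
i_P=\sum_\zeta\ord_tf_2(\zeta).
$$
As $f_2$ is general, $\ord_tf_2(\zeta)\leq rj+\ord_t(\partial^jf)(\zeta)$ for all $j\leq n$ and all $\partial$ in (\ref{der}).

Suppose first that $P$ is not of the form $G\times T$. Then some $\partial=\partial/\partial t_i$ is not tangent to $P$, and $\partial^{j_P}f$ is a unit at $P$. Therefore $i_P\leq rj_P^2$.

Now let $P=G\times T$. Take for $y$ a local equation of $G$ on $F$. Choose the coefficient field $\Bbbk$ to be algebraic over a field generated by $t_2,\dots,t_d$ and by functions on $F$. Then $\partial=t\,\partial/\partial t$ vanishes on $\Bbbk$ and on $y$. The Newton polygon of the series $f$ is $\Pi_G(f)$. Since $I(f)<\infty$, each root has the form $\zeta=ct^x+\dots$ with $c\neq0$ and $x=x_\zeta>0$.

Fix a root, and give $t$ and $y$ the weights 1 and $x$. The part of $f$ of lowest weight is $t^\nu\Phi(y/t^x)$, where $\Phi$ is a polynomial of degree at most $j_P$ and
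$$
\nu=\sum_{\zeta'}\min\{x_\zeta,x_{\zeta'}\}.
$$
Let $j\leq j_P$ be the multiplicity of $c$ as a root of $\Phi$. On the part of weight $\nu$, the derivation $\partial$ acts by $\Phi(u)\mapsto\nu\Phi(u)-xu\Phi'(u)$. Hence
$$
(\partial^jf)(\zeta)=(-xc)^j\Phi^{(j)}(c)\,t^\nu+\dots
$$
has order exactly $\nu$. Summing over the roots, we obtain
$$
i_P\leq\sum_{\zeta,\zeta'}\min\{x_\zeta,x_{\zeta'}\}+rj_P^2=2|\Pi_G(f)|+rj_P^2.
$$
It remains to note that $\sum j_P^2\deg P\leq n^2$. Q.E.D.

\smallskip
{\bf Proof of Theorem 2.} Consider a test of excess $e>0$. We may assume that $I(f)<\infty$. Restrict $f$, $f_2$ and a model containing $E$ to a general curve $C\subset S$ through a general point of $T$. A component of the restriction of $E$ has the same discrepancy, the same number $\omega$ and the same values on $t$, $f$ and $f_2$ as $E$. Apply Proposition 1 to $\Delta_1=\frac1n\mathop{\rm div}f$ and $\Delta_2=\frac1n\mathop{\rm div}f_2$. Together with Lemma 9 it gives
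$$
I(f)+r\geq N\geq\omega(E)+(m-1)e.
$$
By Lemma 8, every test of positive excess therefore satisfies
\begin{equation}\label{weak}
I(f)\geq(m-1)e>0.
\end{equation}
If the centre of $E$ on $F$ is a point, we get the required inequality $I(f)\geq1+(m-1)e$. We now show that this is always the case.

By inversion of adjunction, the restriction of $\frac1n\mathop{\rm div}f$ to the generic fibre of $F\times T\to T$ is not log canonical at the centre of $E$. By convexity, the same is true of $\frac1{\deg P}P$ for one of its components $P$. So there is a divisor $E_0$ over $F\times T$, dominating $T$, with
$$
\nu_{E_0}(P)>\deg P\cdot(a(E_0)+1).
$$

Suppose that $P$ is not of the form $G\times T$. Shrink $T$ so that it is smooth, and take $S'=T\times{\mathbb A}^1$ and $T'=T\times\{0\}$. Let $f'$ be an equation of $P$, and $E'$ the exceptional divisor of the blow up of $E_0\times\{0\}$. Then $a(E')=a(E_0)+1$, so $(S',T',f',E')$ is a test of positive excess. But $I(f')=0$, which contradicts (\ref{weak}).

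Hence $P=G\times T$. The pair $(F,\frac1{\deg G}G)$ is log canonical outside a finite set, so the centre of $E$ on $F$ is a point. Theorem 2 is proved.

\section{Products that are not rigid}

This section contains the proof of Theorem 3.

We use the standard converse of the Noether--Fano inequality. Let $V$ be a smooth Fano variety and $\Sigma\subset|-nK_V|$ a movable system with $\nu_E(\Sigma)>na(E)$ for some $E$. Then $c_{\rm virt}(\Sigma)<n=c(\Sigma)$.

Indeed, on a model containing $E$ the class $\widetilde\Sigma+nK_{\widetilde V}$ is represented by an exceptional divisor in which $E$ has coefficient at most $-1$. If this class were pseudoeffective, it would become big after adding the pull back of $-\varepsilon K_V$. For every rational $\varepsilon>0$ we would then get an effective divisor $D\sim_\QQ-\varepsilon K_V$ with $\nu_E(D)\geq1$, which is impossible.

\subsection{Powers of one variety}

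If $F$ satisfies $(L)$ and $(M)$, all its powers are superrigid by [17] or by Theorem 1. If $(M)$ fails, then $F$ itself is not superrigid.

Suppose that $(L)$ fails, so that $\nu_E(g)>n(a(E)+1)$ for some $g\in R_n$ and some $E$. Replacing $g$ by a power, we can find $\ell\in R_n$ that has no common component with $g$. The sections
$$
\ell(x_j)\prod_{i\neq j}g(x_i),\qquad j=1,\dots,K,
$$
span a movable system in $|-nK_{F^K}|$. The blow up of $E\times\dots\times E$ gives a divisor of discrepancy $K(a(E)+1)-1$. The system has multiplicity at least $(K-1)\nu_E(g)$ along it. For large $K$ this exceeds $n$ times the discrepancy. Part (i) is proved.

\subsection{Products of Fermat hypersurfaces}

On the hypersurface $x_0^{m+1}+\dots+x_{m+1}^{m+1}=0$ consider the point $o=(1:\zeta:0:\dots:0)$, where $\zeta^{m+1}=-1$. In the chart $x_0=1$ the functions $x_2,\dots,x_{m+1}$ are local coordinates at $o$. The linear form $g=x_1-\zeta x_0$ vanishes there to order $m+1$.

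Denote these objects on $F_i$ by $o_i$, $x_{i,k}$ and $g_i$. On $V=F_1\times\dots\times F_K$ consider the movable system $\Sigma\subset|-K_V|$ spanned by
$$
s_0=\prod_ig_i\qquad\mbox{and}\qquad s_{j,k}=x_{j,k}\prod_{i\neq j}g_i,\quad2\leq k\leq m_j+1.
$$
Let $d$ be the least common multiple of the $m_i$. Let $V_1\to V$ be the weighted blow up of $(o_1,\dots,o_K)$ that gives weight $d/m_i$ to the coordinates on $F_i$, and let $E$ be its exceptional divisor. Then
$$
a(E)=Kd-1,\qquad\nu_E(\Sigma)=Kd+d\Big(\sum_i\frac1{m_i}-1\Big)>a(E).
$$
Hence $c_{\rm virt}(\Sigma)<1$.

Up to birational equivalence of the target, $\Sigma$ defines the product of the projections from the points $o_i$. This map is generically finite. So on a model where $\widetilde\Sigma$ is free it is also big, and $c(\widetilde\Sigma)>0$. Further blow ups do not change this number. Therefore
$$
0<c_{\rm virt}(\Sigma)<1.
$$
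On $V$ itself the threshold of every linear system is an integer. So $V$ is not birationally rigid.

Finally, consider the movable pencil spanned by $s_0$ and $\sum_js_{j,2}$. It is the pencil of level sets of the function
$$
\phi=\sum_j\frac{x_{j,2}}{g_j}.
$$
The strict transform $D\subset V_1$ of a general member satisfies $K_{V_1}+D\sim_\QQ-bE$ with $b>0$. Take a component of $D$ that meets $E$. By adjunction, the canonical class of its normalization is negative on general complete intersection curves. By the theorem of Miyaoka and Mori [12], this component is uniruled. The other components are conjugate to it under monodromy, so they are uniruled too.

Consequently, the relative maximal rationally connected fibration of $\phi$ [9, Sec. IV.5] has fibres of positive dimension, and $\phi$ is constant on them. Since $\phi$ depends on every factor of $V$, this fibration is not a projection onto a partial product. Theorem 3 is proved.

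{\small
\section*{References}
\begin{enumerate}
\item Birkar C., Cascini P., Hacon C. and McKernan J., Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.
\item Cheltsov I., Log canonical thresholds on hypersurfaces, Sbornik: Mathematics {\bf 192} (2001), 1241--1257.
\item Cheltsov I., Fano varieties with many selfmaps, Adv. Math. {\bf 217} (2008), 97--124.
\item Ein L., K\"uchle O. and Lazarsfeld R., Local positivity of ample line bundles, J. Differential Geom. {\bf 42} (1995), 193--219.
\item Esnault H. and Viehweg E., Dyson's lemma for polynomials in several variables (and the theorem of Roth), Invent. Math. {\bf 78} (1984), 445--490.
\item Faltings G. and W\"ustholz G., Diophantine approximations on projective spaces, Invent. Math. {\bf 116} (1994), 109--138.
\item de Fernex T., Birationally rigid hypersurfaces, Invent. Math. {\bf 192} (2013), 533--566; erratum, {\bf 203} (2016), 675--680.
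\item de Fernex T., Ein L. and Musta\c t\u a M., Bounds for log canonical thresholds with applications to birational rigidity, Math. Res. Lett. {\bf 10} (2003), 219--236.
\item Koll\'ar J., Rational curves on algebraic varieties, Springer, 1996.
\item Koll\'ar J., The rigidity theorem of Fano--Segre--Iskovskikh--Manin--Pukhlikov--Corti--Cheltsov--de Fernex--Ein--Musta\c t\u a--Zhuang, arXiv:1807.00863.
\item Lazarsfeld R., Positivity in algebraic geometry II, Springer, 2004.
\item Miyaoka Y. and Mori S., A numerical criterion for uniruledness, Ann. of Math. {\bf 124} (1986), 65--69.
\item Pukhlikov A.V., Birational automorphisms of a double space and a double quadric, Math. USSR Izv. {\bf 32} (1989), 233--243.
\item Pukhlikov A.V., Birational automorphisms of three-dimensional algebraic varieties with a pencil of del Pezzo surfaces, Izvestiya: Mathematics {\bf 62} (1998), 115--155.
\item Pukhlikov A.V., Essentials of the method of maximal singularities, in ``Explicit Birational Geometry of Threefolds'', London Math. Soc. Lecture Note Ser. {\bf 281} (2000), 73--100.
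\item Pukhlikov A.V., Birationally rigid Fano hypersurfaces, Izvestiya: Mathematics {\bf 66} (2002), 1243--1269.
\item Pukhlikov A.V., Birational geometry of Fano direct products, Izvestiya: Mathematics {\bf 69} (2005), 1225--1255; arXiv:math/0405011.
\item Zhuang Z., Birational superrigidity and K-stability of Fano complete intersections of index one, arXiv:1802.08389.
\end{enumerate}
}

\end{document}
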